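# Phenotypic heterogeneity in a model of tumor growth: uniqueness in the presence of a free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniqueness for a degenerate cross-diffusion model of a compactly supported tumor structured by phenotypic trait. The distribution of the traits is only measurable, and may be heterogeneous up to the free boundary. In every dimension, we prove that weak solutions are unique until the free boundary develops a singularity. This takes a positive time if the initial pressure is nondegenerate. In the plane we treat arbitrary compactly supported data: once the boundary has started to move, a solution can branch only at a closed set of times of measure zero. The main estimate is the semiconvexity of the pressure, up to a logarithm, across the free boundary.

## 1 Introduction

Let $n(y,x,t)$ be the density of cells with trait $y\in[0,1]$ at the point $x\in\mathbb R^d$, $d\ge2$. We study the system introduced by David [D],

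$$
\partial_t n-\nabla\cdot(n\nabla p)=nR(y,p),\qquad \varrho=\int_0^1 n\,dy,\qquad p=\varrho^\gamma,\quad\gamma>1. \tag{1.1}
$$

The phenotypes share the velocity $-\nabla p$ and differ in their growth rates. Integration in $y$ gives

$$
\partial_t\varrho-\Delta v=\varrho\,\mathcal R,\qquad v=\frac{\gamma}{\gamma+1}\varrho^{\gamma+1},\qquad \mathcal R=\frac1\varrho\int_0^1 nR(y,p)\,dy. \tag{1.2}
$$

The fractions $n/\varrho$ are transported without smoothing, so $\mathcal R$ is in general only bounded and measurable. When $\mathcal R=0$, Eq. (1.2) is the porous medium equation (PME).

**Uniqueness for multi-species models.** Weak solutions in several dimensions were constructed in [GPS, PX] for two species and in [D] for a continuum of traits. Uniqueness is raised as an open problem in [D]. Jacobs [J] constructed Lagrangian solutions, which are unique once the pressure is given, but left open whether the pressure is determined by the data. The theory of classical solutions [BHIM, DHJ] requires densities bounded away from zero. For systems in which the species have different drifts, uniqueness is now known to fail [CJSY, EP].

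**The free boundary.** The difficulty is that $\nabla p$ jumps at the edge of the tumor. Different phenotypes meet there, and the position of the edge depends on where they are. For the PME, the free boundary is Hölder continuous [CF]. It is smooth for short times under nondegeneracy conditions [DH, K], and wherever it is flat [KKV]; see also [LWZ] for recent work. Singularities do occur when holes close [AG]. For Hele-Shaw flow, Lipschitz continuity of the arrival time was recently proved in [CKM].

**Our contribution.** We prove that weak solutions of (1.1) are unique as long as the free boundary is regular, with no regularity assumption on the fractions (Theorem 2.2). To our knowledge, this is the first uniqueness result in dimension $d\geq2$ that allows heterogeneity on the free boundary. The proof rests on a convexity estimate for the pressure (Theorem 2.3), for which the jump of $\nabla p$ has the favorable sign.

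We then show that, in the plane, almost every time is regular (Theorem 2.4). This gives a structure theorem for all compactly supported weak solutions, similar to Leray's theorem for the Navier–Stokes equations (Corollary 2.5).

We do not prove that uniqueness persists *through* a singular time. That part of the problem remains open.

Several ideas come from earlier work. The logarithmic stability argument is in the spirit of [L, Cr], and the telescoping sum of Section 4 follows [W]. Section 6 adapts the convexity method of [Ca] and the approach to generic regularity of [FRS]. Its barrier was suggested by the boundary Harnack argument of [DS].

**Plan of the paper.** Section 2 states the results, and Section 3 collects the tools. Section 4 proves the convexity estimate, and Section 5 proves uniqueness. Section 6 studies singular times. A linear estimate is proved in Appendix A.

**Notation.** We write $z=(x,t)$ and $Q_r(z_0)=B_r(x_0)\times(t_0-r,t_0+r)$. The notation $f\simeq g$ means $C^{-1}g\le f\le Cg$. We set $\omega(s)=s\log(e+1/s)$, which is increasing and concave.

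## 2 Assumptions and main results

### 2.1 Weak solutions and regular times

**Assumptions on the reaction term.** The function $R$ is bounded and Lipschitz, and $R(y,0)>0$ for all $y$.

**Assumptions on the initial data.** The datum $n_0\not\equiv0$ is nonnegative, bounded and compactly supported. We write $S=\operatorname{supp}\varrho_0$ and $\mathcal O=\mathbb R^d\setminus S$.

A *weak solution* is a nonnegative distributional solution of (1.1) with datum $n_0$ such that $n\in L^1\cap L^\infty$ and $\nabla p\in L^2$ on bounded time intervals. We use its weakly continuous representative in time. The solutions constructed in [D] belong to this class.

The pressure is continuous for $t>0$, and its positivity set grows with time (Section 3). We define the free boundary and the arrival time by

$$
\Gamma=\partial\{p>0\}\cap\{t>0\},\qquad T(x)=\inf\{t>0:\ p(x,t)>0\}.
$$

For $q\in\mathbb R^d\setminus\{0\}$, let $\ell_q(x,t)=|q|^2t+q\cdot x$. Then $(\ell_q)_+$ is the pressure of a planar traveling wave of the PME.

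**Definition 2.1.** The pressure is *$(\delta,r,q)$-flat* at $z_0$ if

$$
\big(\ell_q(z-z_0)-\delta r\big)_+\le p(z)\le\big(\ell_q(z-z_0)+\delta r\big)_+\qquad\text{in }Q_r(z_0).
$$

A point $z_0\in\Gamma$ is *regular* if there is $q\neq0$ such that, for every $\delta>0$, this holds for arbitrarily small $r$. A time $t$ is *regular* if all points of $\Gamma$ at time $t$ are regular, and *singular* otherwise.

### 2.2 Uniqueness

For the Cauchy problem we use the following condition, which involves only the total density.

**(A)** $p_0=\psi_+$, where $\psi\in C^2(\mathbb R^d)$ is a negative constant outside a compact set and $\nabla\psi\ne0$ on $\{\psi=0\}$.

**Theorem 2.2 (Uniqueness).** *Let $n$ be a weak solution. Suppose that $t_0>0$ is a regular time, or that $t_0=0$ and (A) holds. Let $t_*\le\infty$ be the infimum of the singular times larger than $t_0$. Then $t_*>t_0$, and every weak solution that equals $n$ at time $t_0$ coincides with $n$ from $t_0$ up to $t_*$.*

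No assumption is made on the free boundary of the second solution. The main step of the proof is the following estimate.

**Theorem 2.3 (Semiconvexity).** *The set of regular times is open. For $t$ in a neighborhood of a regular time, $p(\cdot,t)$ is uniformly Lipschitz and*

$$
p(x',t)\ \ge\ p(x,t)+\nabla p(x,t)\cdot(x'-x)-C\,\omega(|x'-x|^2) \tag{2.1}
$$

*for all $x'\in\mathbb R^d$ and all points $x$ at which $p(\cdot,t)$ is differentiable.*

### 2.3 Singular times

Let $t_w=\sup_S T$ be the waiting time, after which the whole free boundary lies outside the initial support.

**Theorem 2.4.** *For every weak solution, $t_w$ is finite, and $t_w=0$ under (A). Moreover:*

1. *In $\mathcal O$, the arrival time is locally Lipschitz and locally semiconcave with modulus $Cr^{1/3}$.*
2. *If $x\in\mathcal O$ and the superdifferential $\partial T(x)$ does not contain $0$, then $(x,T(x))$ is regular.*
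3. *If $d=2$, the singular times in $(t_w,\infty)$ form a set of Lebesgue measure zero.*

The speed of the front is $1/|\nabla T|$. Thus, after $t_w$, uniqueness can be lost only when this speed becomes infinite or when fronts arriving from opposing directions collide. Theorems 2.2–2.4 immediately give the following.

**Corollary 2.5 (Structure of planar solutions).** *Let $d=2$ and let $n$ be any weak solution. There is a relatively closed null set $\mathcal N\subset(t_w,\infty)$ with the following property. A weak solution that equals $n$ at a time $t_0\in(t_w,\infty)\setminus\mathcal N$ coincides with $n$ until the next point of $\mathcal N$.*

## 3 Preliminary tools

In Sections 3 and 4, a *solution* is a nonnegative bounded weak solution of (1.2) with compactly supported datum, $\nabla v\in L^2$, and an arbitrary measurable coefficient $|\mathcal R|\le\Lambda$. We use the following known results.

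**(P1)** The comparison principle holds, and bounded local solutions satisfy interior Hölder estimates. Solutions of the PME are smooth where they are positive, with uniform interior estimates when they lie between two positive constants [V, DF].

**(P2)** For the PME, $\Delta p\ge-C/t$ [AB]. Hence $\partial_tp\ge|\nabla p|^2-Cp/t$.

**(P3)** For the PME, and for $r,\tau>0$, one has [AC]

$$
r^{-d}\!\int_{B_r(x)}\varrho(\cdot,t)\le C\Big[(r^2/\tau)^{1/\gamma}+(\tau/r^2)^{d/2}\varrho(x,t+\tau)^{1+d\gamma/2}\Big].
$$

**(P4)** Fix $\kappa>0$ and $N\in\mathbb N$. Suppose that a PME pressure is $(\delta,r,q)$-flat at $z_0$, with $\kappa\le|q|\le1/\kappa$ and $\delta$ small. Then in $Q_{r/2}(z_0)$ it equals $(\ell_q(\cdot-z_0)+u)_+$, where $u$ is smooth and $|D^k_{x,t}u|\le C\delta r^{1-k}$ for $0\le k\le N$.

Property (P4) is [KKV, Theorem 1]. There it is stated for $|q|=1$, in backward cylinders, and on the positivity set. The present form follows by scaling, covering, and extending $p-\ell_q$ across the smooth free boundary. We fix $N$ large enough for Appendix A.

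We also use an elementary fact.

**(P5)** If $f\ge0$ is continuous on $\mathbb R^k$ and $D^2f\ge-A$ on $\{f>0\}$, with $A\ge0$, then $f+A|x|^2/2$ is convex. Indeed, a smooth function touching $f$ from above at a zero of $f$ has a minimum there.

For $s\ge0$, let $p^s(x,t)$, $t\ge s$, denote the PME pressure with $p^s(\cdot,s)=p(\cdot,s)$.

**Lemma 3.1.** *With $t_\pm=s+\int_0^{t-s}e^{\pm\gamma\Lambda\theta}d\theta$,*

$$
e^{-\gamma\Lambda(t-s)}p^s(x,t_-)\le p(x,t)\le e^{\gamma\Lambda(t-s)}p^s(x,t_+). \tag{3.1}
$$

*Proof.* The outer terms are the solutions with $\mathcal R=-\Lambda$ and $\mathcal R=\Lambda$. Apply the comparison principle. ∎

Note that $|t_\pm-t|\le C(t-s)^2$ for $t-s\le1$. By (P2) and (3.1), the sets $\{p(\cdot,t)>0\}$ increase with $t$.

**Lemma 3.2.** *There is $c>0$ with the following property. If $\tau\le1$, $p(\cdot,s)=0$ in $B_r(x)$, and $p\le cr^2/\tau$ in $\overline B_r(x)\times[s,s+2\tau]$, then $p(x,s+2\tau)=0$.*

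*Proof.* Compare $p$ with $A(t)|x'-x|^2$, where $A'=(2d\gamma+4)A^2+\gamma\Lambda A$ and $A(s)=c/\tau$. For small $c$, the function $A$ stays finite on $[s,s+2\tau]$. ∎

In particular, the speed of propagation is finite, and the section of $\Gamma$ at time $t$ is $\partial\{p(\cdot,t)>0\}$.

## 4 Semiconvexity of the pressure

We compare $p$ with the solutions $p^s$, which are smooth up to a flat free boundary. Constants may depend on upper and lower bounds for $|q|$.

### 4.1 Flatness at all scales

**Lemma 4.1.** *Let $p$ be $(\delta,r,q)$-flat at $z_0$, with $\delta+r$ small, and let $t_0-8r\le s\le t_0-r$. Set $\ell=\ell_q(\cdot-z_0)$. There is a smooth function $u$ such that, in $Q_{r/5}(z_0)$,*

$$
p^s=(\ell+u)_+,\qquad |D^ku|\le C(\delta+r)r^{1-k}\quad(0\le k\le N),
$$

$$
(\ell+u-Cr^2)_+\le p\le(\ell+u+Cr^2)_+. \tag{4.1}
$$

*Proof.* By (3.1), $p^s$ is $(C(\delta+r),r/2,q)$-flat at $z_0$. Property (P4) gives $u$ in $Q_{r/4}(z_0)$. Since $\ell+u$ is Lipschitz and of size $O(r)$, a second use of (3.1) gives (4.1). ∎

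Let $D(z)$ be the space-time distance from $z$ to $\{p=0\}$.

**Lemma 4.2.** *Let $t_0$ be a regular time.*

1. *There are an open interval $I\ni t_0$ of regular times and constants $C,\kappa,r_1$ with the following properties. At every point of $\Gamma$ with time in $I$, and for every $r\le r_1$, the pressure is $(Cr^{3/4},r,q)$-flat for some $\kappa\le|q|\le1/\kappa$. Moreover, $p\simeq D$ in $\mathbb R^d\times I$.*
2. *The time $t_0$ is regular for every solution that coincides with $p$ up to $t_0$.*

*Proof.* Let $p$ be $(\delta,r,q)$-flat at $z_1\in\Gamma$, and apply Lemma 4.1 there with $s=t_1-r$. Set $q'=\nabla(\ell+u)(z_1)$, so that $|q'-q|\le C(\delta+r)$.

By (4.1), $|(\ell+u)(z_1)|\le Cr^2$. Hence $\ell+u$ has a zero within distance $Cr^2$ of $z_1$. At this zero the pressure equation gives $\partial_t(\ell+u)=|\nabla(\ell+u)|^2$. Taylor's formula therefore yields

$$
|\ell+u-\ell_{q'}(\cdot-z_1)|\le Cr^2+C(\delta+r)\theta^2r\qquad\text{in }Q_{\theta r}(z_1).
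$$

By (4.1), $p$ is $(C\theta\delta+Cr/\theta,\ \theta r,\ q')$-flat at $z_1$.

Fix $\theta$ with $C\theta\le\theta^{3/4}/2$. If $\delta+r$ is small, we can iterate. At the scale $\theta^jr$ the flatness is at most $C(\delta+r)\theta^{3j/4}$. The slopes converge to a limit within $C(\delta+r)$ of $q$, so $z_1$ is regular.

If $p$ is $(\delta,r,q)$-flat at $z_0$, it is $(4\delta,r/2,q)$-flat at every point of $\Gamma\cap Q_{r/2}(z_0)$. A finite covering of the section of $\Gamma$ at time $t_0$ now gives the uniform flatness.

Next, let $D(z)>0$ be small, and let $z_1\in\Gamma$ be a nearest point. Flatness at $z_1$ at the scale $4D(z)$ gives $p(z)\le CD(z)$. Since $p>0$ in the ball of radius $D(z)$ around $z$, it also gives $\ell_q(z-z_1)\ge cD(z)$, and then $p(z)\ge cD(z)$. Away from $\Gamma$ the relation $p\simeq D$ follows by compactness, after shrinking $I$.

Finally, two solutions that coincide up to $t_0$ have the same free boundary at time $t_0$. Both satisfy (3.1) with the same function $p^{t_0}$. So if one is $(\delta,r,q)$-flat at a point of time $t_0$, the other is $(C(\delta+r),r/2,q)$-flat there. ∎

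### 4.2 The logarithmic estimate

Fix $t$ in a compact subinterval of $I$. For small $\tau>0$, set

$$
P_\tau=p^{t-\tau},\qquad A(\tau)=\sup\big\{|D_x^2P_\tau(x,t)|:\ P_\tau(x,t)>0\big\}.
$$

**Lemma 4.3.** *Uniformly in $t$,*

$$
A(\tau)\le C|\log\tau|,\qquad |p-P_\tau|(x,t)\le C\tau\,\big(D(x,t)+\tau\big). \tag{4.2}
$$

*Proof.* We prove the second bound together with

$$
A(\tau)\le C/\tau,\qquad A(\tau/2)\le A(\tau)+C. \tag{4.3}
$$

The first bound then follows by summing over dyadic scales. Let $z=(x,t)$.

*Case 1: $\operatorname{dist}(z,\Gamma)\ge\tau/100$.* If $p(z)=0$, then $P_\tau$ and $P_{\tau/2}$ vanish near $z$ by (3.1). Otherwise put $D=D(z)$ and consider the cylinder

$$
B_{c\sqrt{\tau D}}(x)\times(t-c\tau,t+c\tau).
$$

For small $c$, Lemma 4.2 and (3.1) show that $p$, $P_\tau$ and $P_{\tau/2}$ are comparable to $D$ in this cylinder.

Rescale space by $\sqrt{\tau D}$, time by $\tau$, and pressure by $D$. Then $P_\tau$ and $P_{\tau/2}$ become PME pressures lying between two positive constants, so their derivatives are bounded in a smaller cylinder. By (3.1), each differs from $p$ by $O(\tau)$ in these units. Their difference solves a linear uniformly parabolic equation with smooth coefficients, so it is $O(\tau)$ in $C^2$. In the original variables,

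$$
|p-P_\tau|(z)\le C\tau D,\qquad |D_x^2P_\tau(z)|\le C/\tau,\qquad |D_x^2(P_{\tau/2}-P_\tau)(z)|\le C.
$$

*Case 2: $|z-z_0|<\tau/100$ for some $z_0\in\Gamma$.* Apply Lemma 4.1 at $z_0$ with $r=\tau/4$ and $\delta=C\tau^{3/4}$. In $Q_{\tau/20}(z_0)$ we obtain

$$
P_\tau=(\ell+u_1)_+,\qquad P_{\tau/2}=(\ell+u_2)_+.
$$

This already gives $|p-P_\tau|\le C\tau^2$ and $|D^2u_i|\le C/\tau$.

Set $U_i(\zeta)=\tau^{-1}u_i(z_0+\tau\zeta)$, so that $\|U_i\|_{C^N}\le C\delta$. On $\{\ell_q+U_i>0\}$, the pressure equation reads

$$
L_0U_i:=\partial_tU_i-\gamma\ell_q\Delta U_i-2q\cdot\nabla U_i=\gamma U_i\Delta U_i+|\nabla U_i|^2.
$$

The right-hand side is $O(\delta^2)$ in $C^{N-2}$. By (4.1), $|U_1-U_2|\le C\tau$ wherever $p>0$.

Every point of $\{\ell_q\ge0\}$ is within $C\delta$ of the set where all three pressures are positive. Over this distance, the derivatives of $U_i$ of order less than $N$ change by $O(\delta^2)$. Since $\delta^2\le C\tau$, on the part of a slightly smaller cylinder where $\ell_q\ge0$ we obtain

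$$
\|U_1-U_2\|_{L^\infty}+\|L_0(U_1-U_2)\|_{C^{N-3}}\le C\tau.
$$

In the frame of the traveling wave, after a rotation and a rescaling of time, $L_0$ is the operator of Lemma A.1 with $\nu=1/\gamma$. That lemma gives $|D^2(U_1-U_2)|\le C\tau$. Equivalently, $|D^2(u_1-u_2)|\le C$ in $Q_{\tau/40}(z_0)\cap\{\ell\ge0\}$.

If $P_{\tau/2}(z)>0$, there is a point $z'$ at the same time, within $C\delta\tau$ of $z$, at which $\ell\ge0$ and $P_\tau>0$. Since $|D^3u_2|\le C\delta\tau^{-2}$,

$$
|D_x^2P_{\tau/2}(z)|\le|D_x^2P_\tau(z')|+C+C\delta^2/\tau\le A(\tau)+C.
$$

This proves (4.3). ∎

*Proof of Theorem 2.3.* Openness is part of Lemma 4.2. Given $x$ and a small vector $h\neq0$, choose $\tau$ so that $\tau(D(x,t)+|h|)=|h|^2$. Then $c|h|^2\le\tau\le|h|$.

By (4.2), $p$ and $P_\tau$ differ by at most $C|h|^2$ at $x$ and at $x\pm h$. By (P5), $P_\tau(\cdot,t)+A(\tau)|x|^2/2$ is convex on $\mathbb R^d$. Therefore

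$$
p(x+h,t)+p(x-h,t)-2p(x,t)\ge-C|h|^2\big|\log|h|\big|.
$$

For a unit vector $e$, put $g(s)=(p(x+se,t)-p(x,t))/s$. The last inequality gives $g(s/2)\le g(s)+Cs|\log s|$. Summing from a fixed scale downward gives $g\le C$, which is the Lipschitz bound. Summing from $s$ down to zero gives (2.1) for small $|x'-x|$. For the remaining values it follows from the Lipschitz bound. ∎

## 5 Uniqueness

**Proposition 5.1.** *Let $n_1,n_2$ be weak solutions on $[0,t_1]$ with the same datum. If both pressures are uniformly Lipschitz in $x$ and satisfy (2.1), then $n_1=n_2$.*

*Proof.* **Step 1. Trajectories.** We use the superposition principle of [M]. Let $\mu_t$ be a narrowly continuous family of finite nonnegative measures solving $\partial_t\mu+\nabla\cdot(b\mu)=c\mu$, with $b,c$ bounded and Borel. Then there is a measure $\eta$ on integral curves $X$ of $b$ such that

$$
\int\varphi\,d\mu_t=\int\varphi(X(t))\,e^{\int_0^tc(X(s),s)\,ds}\,d\eta(X).
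$$

Apply this to $n_i$ in the variables $(y,x)$, with $b=(0,-\nabla p_i)$ and $c=R(y,p_i)$.

The measures $n_i(t)$ are absolutely continuous. So almost every curve is, at almost every time, at a point where $p_i$ is differentiable. By (2.1), two such curves satisfy

$$
\frac d{dt}|X-X'|^2\le C\omega(|X-X'|^2).
$$

By Osgood's lemma, they coincide if they start at the same point. Thus there is a flow $X_i(t,a)$, defined for $\varrho_0$-almost every $a$ and independent of $y$.

Put

$$
\pi_i(t,a)=p_i(X_i(t,a),t),\qquad m_i=n_0(y,a)\,e^{\int_0^tR(y,\pi_i)\,ds},\qquad M_i=\int_0^1m_i\,dy.
$$

Then $n_i$ and $\varrho_i$ are the push-forwards of $m_i$ and $M_i$ by $X_i$. With $F=\int_0^t|\pi_1-\pi_2|\,ds$, we have

$$
M_i\simeq\varrho_0,\qquad|\partial_tM_i|\le C\varrho_0,\qquad|M_1-M_2|\le C\varrho_0F. \tag{5.1}
$$

**Step 2. Stability.** Set $\xi=X_1-X_2$ and $\phi=p_1-p_2$, and define

$$
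E(t)=\int\Big(\tfrac12M_1|\xi|^2+\varrho_0F^2\Big)da,\qquad \mathcal D(t)=\int(p_1-p_2)(\varrho_1-\varrho_2)\,dx\ge0.
$$

Applying (2.1) to both pressures gives

$$
\begin{aligned}
\tfrac12\partial_t|\xi|^2&=\nabla p_1(X_1)\cdot(X_2-X_1)+\nabla p_2(X_2)\cdot(X_1-X_2)\\
&\le\phi(X_2)-\phi(X_1)+C\omega(|\xi|^2).
\end{aligned}
$$

The push-forward identities give

$$
\int M_1\big(\phi(X_2)-\phi(X_1)\big)\,da=-\mathcal D+\int(M_1-M_2)\phi(X_2)\,da.
$$

Since $|\phi|\le C|\varrho_1-\varrho_2|$, we also have

$$
\int\varrho_0\,\phi(X_2)^2\,da\le C\int\varrho_2\phi^2\,dx\le C\mathcal D.
$$

Finally, $\partial_tF\le|\phi(X_2)|+C|\xi|$ because $p_1$ is Lipschitz. Combining these relations with (5.1) and Jensen's inequality, we find

$$
E'\le-\mathcal D+C\sqrt{E\mathcal D}+CE+C\int\varrho_0\,\omega(|\xi|^2)\,da\le C\omega(E).
$$

As $E(0)=0$, Osgood's lemma gives $E=0$. Hence $X_1=X_2$ and $m_1=m_2$. ∎

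*Proof of Theorem 2.2.* Suppose first that $t_0>0$. Openness of the regular times gives $t_*>t_0$. Let $\tilde n$ be a second solution, and extend it by $n$ before $t_0$. Let $t_1\ge t_0$ be the largest time up to which the two agree.

If $t_1<t_*$, then $t_1$ is regular for $n$, and hence for $\tilde n$ by Lemma 4.2. Theorem 2.3 and Proposition 5.1 extend the agreement beyond $t_1$, a contradiction.

Now suppose that $t_0=0$ and (A) holds. By the method of characteristics, the problem

$$
\partial_tH=|\nabla H|^2,\qquad H(\cdot,0)=\psi
$$

has a $C^2$ solution for small $|t|$. The pressure $H_+$ solves (1.2) with the bounded coefficient $\mathcal R=-\Delta H$. By Taylor's formula, $0$ is a regular time for it.

Extend the pressures of $n$ and $\tilde n$ by $H_+$ for small negative times. Section 4 only uses boundedness of $\mathcal R$. So Lemma 4.2 shows that $0$ is regular for both extensions, and the previous argument applies. ∎

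Flatness at time $0$ also gives $T=0$ on $\{\psi=0\}$. This proves that $t_w=0$ under (A).

## 6 Singular times

### 6.1 An estimate without source

**Proposition 6.1.** *Let $p$ be a PME pressure whose initial datum vanishes in $B_r(x_0)$, and let $w=\int_0^tv\,ds$. If $0<tp(x_0,t)\le r^2$, then at $(x_0,t)$, for every space-time vector $\xi=(e,\lambda)$,*

$$
|\nabla w|\le C\frac tr\,v,\qquad \partial_\xi^2w\ge-C\Big(\frac{t|e|^2}{r^2}+\frac{\lambda^2}t\Big)v. \tag{6.1}
$$

*Moreover, in $B_{r/2}(x_0)$,*

$$
T\le CT(x_0),\qquad|\nabla T|\le CT(x_0)/r,\qquad D^2T\le CT(x_0)/r^2. \tag{6.2}
$$

*The constant depends only on $d$ and $\gamma$.*

*Proof.* For (6.1), we scale so that $x_0=0$, $r=1$, the time in question is $1$, and $|\xi|=1$.

**Step 1. A priori bounds.** By (P3), $\int_{B_2}\varrho(t)\le C(1-t)^{-1/\gamma}$ for $t<1$. By (P2), the function $p+C|x'-x|^2/t$ is subharmonic in $x'$. The local maximum principle with exponent $1/\gamma$ gives

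$$
p(x,t)\le C\Big(\rho^{-d}\!\int_{B_\rho(x)}\varrho(t)\Big)^\gamma+C\rho^2/t,\qquad x\in B_1,\quad\rho\le1. \tag{6.3}
$$

In particular, using only $p(0,1)\le1$,

$$
p\le C/(1-t)\qquad\text{in }B_1\times[1/2,1). \tag{6.4}
$$

For $t\le1/2$, the choice $\rho=t^{1/(2+d\gamma)}$ gives $p\le Ct^{\varepsilon-1}$ in $B_1$, with $\varepsilon=2/(2+d\gamma)$. The datum vanishes in $B_1$. Testing the equation with a cutoff thus gives, for $r'<r''\le1$,

$$
\int_{B_{r'}}\varrho(t)\le C(r',r'')\int_0^ts^{\varepsilon-1}\int_{B_{r''}}\varrho(s)\,ds.
$$

Finitely many iterations yield $\int_{B_{7/8}}\varrho(t)\le Ct^{d+1/\gamma}$. Using (6.3) with $\rho=t/8$, and recalling (6.4), we conclude that

$$
p\le Ct/(1-t)\qquad\text{in }B_{3/4}\times(0,1).
$$

Extend $\varrho$ by zero to negative times in $B_1$, and apply the Hölder estimate on time intervals of length $1-t$. This gives $\|\varrho(t)\|_{C^\alpha(B_{5/8})}\le C(1-t)^{-1/\gamma}$. Also $w\le C(1-t)^{-1/\gamma}$ in $B_{3/4}$, and $\Delta w=\varrho$ in $B_1$. By Schauder's estimate,

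$$
\|w(t)\|_{C^{2,\alpha}(\overline B_{1/2})}\le C(1-t)^{-1/\gamma}. \tag{6.5}
$$

By interpolation, $\nabla w$ and $D^2w$ are jointly continuous. Where $p=0$, the function $w(\cdot,t)\ge0$ vanishes and has zero Laplacian, so $\nabla w=0$ and $D^2w=0$ there.

**Step 2. Subsolutions.** Let $\Omega=\{p>0\}\cap(B_{1/2}\times(0,1))$ and $L=\partial_t-\gamma p\Delta$. In $\Omega$, the function $w$ is smooth and solves $\partial_tw=\Phi(\Delta w)$, with $\Phi(s)=\frac\gamma{\gamma+1}s^{\gamma+1}$ convex. Differentiating,

$$
Lv=0,\qquad L\partial_ew=0,\qquad L\partial_\xi^2w\ge0.
$$

By (P2),

$$
\partial_\xi^2w=\partial_e^2w+2\lambda\varrho\,\partial_ep+\lambda^2\varrho\,\partial_tp\ \ge\ \partial_e^2w-\varrho-Cv/t.
$$

Let $Z$ be either $\partial_ew$ or $-\partial_\xi^2w-C_1v$, with $C_1$ large. By Step 1, $LZ\le0$ and $Z\le C(1-t)^{-1/\gamma}$ in $\Omega$. Moreover, $\limsup Z\le0$ at the boundary points where $p=0$. By finite speed of propagation, $\Omega$ stays away from $t=0$.

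**Step 3. A barrier.** Let $\theta=\sin^2\zeta$, where $\zeta\in C_c^\infty(B_{1/2})$ and $\zeta(0)=\pi/2$. Then $|\nabla\theta|^2\le C\theta(1-\theta)$. Set

$$
f=\log(1+1/v),\qquad\Psi_1=e^{K(t-1)-\theta f}.
$$

Since $Lf=-\gamma p(1+2v)|\nabla f|^2$, we compute

$$
\begin{aligned}
\frac{L\Psi_1}{\Psi_1}
&=K+\gamma p\Big[\theta(1-\theta+2v)|\nabla f|^2+2(1-\theta f)\nabla\theta\cdot\nabla f+f\Delta\theta-f^2|\nabla\theta|^2\Big]\\
&\ge K-Cp\Big[\frac{(1+f)^2}{1+2v}+f+f^2\Big].
\end{aligned}
$$

Because $p$ is a multiple of $v^{\gamma/(\gamma+1)}$, the subtracted term is bounded for $v\in(0,\infty)$. Thus $L\Psi_1\ge0$ for some $K=K(d,\gamma)$. By scaling, each function

$$
\Psi_\mu=e^{K\mu(t-1)}\Big(\frac v{\mu^{1+1/\gamma}+v}\Big)^\theta,\qquad\mu>0,
$$

is also a supersolution.

Let $\Psi=\sum_{j\ge0}2^{j/\gamma}\Psi_{2^j}$, which converges locally smoothly in $\Omega$. On $|x|=1/2$ we have $\Psi\ge c(1-t)^{-1/\gamma}$, while at $x=0$ we have $\Psi\le2v$. The maximum principle gives $Z\le C\Psi$ in $\Omega$. Setting $x=0$ and letting $t\to1$ proves (6.1).

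**Step 4. Level sets.** Return to the original variables. For $\eta>0$, define $T_\eta$ by $w(x,T_\eta(x))=\eta$. These functions are smooth in $B_r(x_0)$ and decrease to $T$ as $\eta\to0$.

By uniform continuity of $p$, we have $p(x,T_\eta(x))\to0$ uniformly on $\overline B_{r/2}(x_0)$. So (6.1) applies at these points, with radius $r/2$, when $\eta$ is small. Implicit differentiation gives

$$
\nabla T_\eta=-\nabla w/v,\qquad\partial_e^2T_\eta=-\partial_\xi^2w/v\quad\text{with }\xi=(e,\partial_eT_\eta).
$$

Hence $|\nabla T_\eta|\le CT_\eta/r$ and $D^2T_\eta\le CT_\eta/r^2$. Integrating the first bound and letting $\eta\to0$ gives (6.2). ∎

### 6.2 The arrival time of the heterogeneous tumor

We return to (1.1). Since $\mathcal R\ge0$ where $p$ is small, a Barenblatt solution with small pressure is a subsolution. Thus $T$ is finite everywhere. It is upper semicontinuous, so $t_w<\infty$.

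Let $T^s$ be the arrival time of $p^s$. At points with $T\ge s$, (3.1) gives

$$
|T-T^s|\le C\big(\min(T,T^s)-s\big)^2, \tag{6.6}
$$

provided $\min(T,T^s)-s$ is small.

To see that $T$ is continuous in $\mathcal O$, take $x_0\in\mathcal O$ and let $s_*>0$ be the lower semicontinuous envelope of $T$ at $x_0$. For $s<s_*$, the function $T^s$ is continuous at $x_0$ by Proposition 6.1. For $s$ close to $s_*$, two applications of (6.6) give $T(x_0)\le s_*+C(s_*-s)^2$. Letting $s\to s_*$ proves continuity.

Fix a compact set $\mathcal K\subset\mathcal O$. For $x\in\mathcal K$ and small $r$, define

$$
\tau(x,r)=T(x)-\min_{\overline B_r(x)}T.
$$

Write $\tau=\tau(x,r)$ and $s=T(x)-\tau$. Then $p(\cdot,s)=0$ in $B_r(x)$. By (6.2) and (6.6), in $B_{r/2}(x)$,

$$
|T-T^s|\le C\tau^2,\qquad|\nabla T^s|\le C\tau/r,\qquad D^2T^s\le C\tau/r^2. \tag{6.7}
$$

**Lemma 6.2.** *Let $2/3<a<2$ and $b=4a/(2+a)$, so that $b>1$. Suppose that $\tau(x,r)\le Ar^a$ for all $r\le r_0$. Then, for small $\rho$, the function $T$ is within $C\rho^b$ of a concave function in $B_\rho(x)$. Consequently, for $|x'-x|\le h$, $h$ small, and $|e|=1$,*

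$$
\frac{T(x'+he)-T(x')}h\le\frac{T(x'+he/2)-T(x')}{h/2}+Ch^{b-1}. \tag{6.8}
$$

*Proof.* By (6.7), the distance to a concave function in $B_\rho(x)$ is at most $C(r^{a-2}\rho^2+r^{2a})$ whenever $r\ge2\rho$. Take $r=\rho^{2/(2+a)}$. Inequality (6.8) follows by choosing $\rho=3h$. ∎

*Proof of Theorem 2.4(1).* By (6.7),

$$
\tau(x,\theta r)\le C\theta\tau(x,r)+C\tau(x,r)^2.
$$

For a fixed small $\theta$ and all small $r$, the right-hand side is at most $\theta^{3/4}\tau(x,r)$. Hence $\tau(x,r)\le Cr^{3/4}$.

Apply (6.8) with $a=3/4$ and $x'=x$, and sum from $h$ up to a fixed scale. This gives $T(x)-T(x+he)\le Ch$, so $T$ is locally Lipschitz.

We may now take $a=1$ in Lemma 6.2, and obtain

$$
T(x+h)+T(x-h)-2T(x)\le C|h|^{4/3}.
$$

This is semiconcavity with modulus $Cr^{1/3}$ [CS, Chapter 2]. ∎

It follows from [CS, Chapter 3] that $\partial T(x)$ is nonempty, compact, convex and upper semicontinuous in $x$. The directional derivative of $T$ at $x$ in the direction $e$ is $\min_{g\in\partial T(x)}g\cdot e$.

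We also need a lower bound. Lemma 3.2 shows that $p\ge cr^2/\tau$ somewhere within distance $C(r+\tau)$ of $(x,T(x))$, where $\tau=\tau(x,r)\le Cr$. Since $p$ is Hölder continuous with some exponent $\beta\in(0,1)$,

$$
cr^{2-\beta}\le\tau(x,r)\le Cr,\qquad x\in\mathcal K. \tag{6.9}
$$

### 6.3 Noncritical points are regular

*Proof of Theorem 2.4(2).* Let $0\notin\partial T(x_0)$ and $t_0=T(x_0)$.

**Step 1. Blow-up.** There is a unit vector $e$ such that $T(x+he)\ge T(x)+ch$ for $x$ near $x_0$ and small $h>0$. Let $\delta=t-T(x)>0$ be small. The point $x+C\delta e$ is not reached before time $t+3\delta$. Apply the rescaled form of (6.4) to $p^{t-4\delta}$ at that point, and use (3.1). We obtain

$$
p(x,t)\le C(t-T(x))_+\qquad\text{near }(x_0,t_0).
$$

Hence the functions $r^{-1}p(x_0+rx,t_0+rt)$ are locally bounded and equicontinuous. Along a sequence $r\to0$, they converge to a PME pressure $p_\infty$ on $\mathbb R^{d+1}$. The rescaled arrival times converge locally uniformly to

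$$
T_\infty(x)=\min_{g\in\partial T(x_0)}g\cdot x.
$$

Put $\mathcal C=\{t\le T_\infty(x)\}$. The bound above, Lemma 3.2 and the Lipschitz continuity of $T$ give

$$
p_\infty\le C(t-T_\infty(x))_+,\qquad\sup_{|z'-z|\le C\delta}p_\infty(z')\ge c\delta\quad(z\in\partial\mathcal C,\ \delta>0). \tag{6.10}
$$

**Step 2. Convexity.** Let $w_\infty=\int_{-\infty}^tv_\infty\,ds$. For fixed $M$, the rescalings of $p^{t_0-Mr}$ also converge to $p_\infty$, by (3.1). Their data, at the rescaled time $-M$, vanish in a ball of radius $cM$.

Letting $M\to\infty$ in (P2) shows that $p_\infty$ is nondecreasing in time. In particular, $\{p_\infty>0\}=\{w_\infty>0\}$. Near a point of this set, the corresponding functions $w$ converge smoothly, because $\Delta w=\varrho$ and $\partial_tw=v$. For large $M$, (6.1) then gives

$$
\partial_\xi^2w_\infty\ge-C|\xi|^2v_\infty/M.
$$

Letting $M\to\infty$ and using (P5), we find that $w_\infty$ is convex in $(x,t)$.

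Its zero set is convex and contains $\mathcal C$. By (6.10), it has no interior point on $\partial\mathcal C$. Hence it equals $\mathcal C$.

**Step 3. A wave below the limit.** Let $T_\infty$ be differentiable at $\bar x$. Put $g=\nabla T_\infty(\bar x)\in\partial T(x_0)$ and $\bar z=(\bar x,T_\infty(\bar x))$.

The convex function $w_\infty$ vanishes on the ray through $\bar z$. So $w_\infty(\cdot+\lambda\bar z)$ decreases, as $\lambda\to\infty$, to a convex function $W\le w_\infty$. By (6.10), the translated pressures converge along a subsequence, and both bounds in (6.10) pass to the limit. As in Step 2,

$$
\{W=0\}=\{t\le g\cdot x\}.
$$

By convexity, $W$ depends only on $s=t-g\cdot x$. The equations $\Delta W=\varrho$ and $\partial_tW=v$ then show that its pressure is $s_+/|g|^2$.

**Step 4. There is no corner.** In $G=\{s>0\}$, the function $h=w_\infty-W\ge0$ is smooth. By convexity of $\Phi$,

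$$
L_Wh\ge0,\qquad L_W=\partial_t-\gamma s|g|^{-2}\Delta.
$$

Suppose that $h>0$ throughout $G$. We have

$$
L_Ws^{1+1/\gamma}=0,\qquad L_Ws^{2+1/\gamma}=-(2\gamma+1)s^{1+1/\gamma}.
$$

For large $A$, the function $\chi=s^{1+1/\gamma}(1-2|z|^2+As)$ is therefore a subsolution in $\{|z|<1,\ 0<s<1/A\}$. It is nonpositive on the boundary portions $|z|=1$ and $s=0$. On the portion $s=1/A$, the function $h$ has a positive minimum. Thus $h\ge c\chi$, and $h(0,t)\ge ct^{1+1/\gamma}$ for small $t>0$. This contradicts (6.10), which gives $w_\infty(0,t)\le Ct^{2+1/\gamma}$.

Hence $h$ vanishes at a point $(x_1,t_1)\in G$. By the strong maximum principle, it vanishes in $G\cap\{t\le t_1\}$. Therefore $T_\infty(x)\ge g\cdot x$ whenever $g\cdot x\le t_1$, and by homogeneity whenever $g\cdot x<0$.

It follows that every element of $\partial T(x_0)$ has the form $\lambda g$ with $\lambda\le1$. Since this set is convex and excludes $0$, we also have $\lambda>0$. So $g$ is its unique longest element. This holds for every choice of $\bar x$, and hence $T_\infty$ is linear.

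Step 3 with $\bar x=0$ now gives $p_\infty=(\ell_q)_+$, with $q=-g/|g|^2$. Both the pressures and the arrival times converge locally uniformly, so $(x_0,t_0)$ is regular. ∎

### 6.4 Critical values in the plane

*Proof of Theorem 2.4(3).* Let $\Sigma=\{x\in\mathcal O:0\in\partial T(x)\}$. By part (2), the singular times larger than $t_w$ belong to $T(\Sigma)$. It suffices to prove that $T(\Sigma\cap\mathcal K)$ is null.

**Step 1. Decomposition.** Let $\varepsilon=\beta^3/32$. For each $x$, take the largest $a\in\{1,1+\varepsilon,1+2\varepsilon,\dots\}$ for which $\tau(x,r)/r^a$ stays bounded as $r\to0$. By (6.9), it exists and $a\le2-\beta$.

Thus $\Sigma\cap\mathcal K$ is a countable union of sets $E$ on which, for fixed $a$ and $A$:

- $\tau(x,r)\le Ar^a$ for all $r\le r_0$;
- $\tau(x,r)\ge r^{a+\varepsilon}$ for infinitely many dyadic $r$, which may depend on $x$.

Set $b=4a/(2+a)$ and $\mu=(a+\varepsilon-1)/(b-1)$. The identity

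$$
(b-1)^2-(a-1)=\frac{(2-a)^3}{(2+a)^2}>\varepsilon
$$

gives $0<\mu<b-1<1$. In particular, $a+\varepsilon<b$.

At a point $x\in E$, all directional derivatives of $T$ are nonpositive. Summing (6.8) down to zero gives $T(x')\le T(x)+C|x'-x|^b$. Hence

$$
|T(x)-T(x')|\le C|x-x'|^b,\qquad x,x'\in E. \tag{6.11}
$$

**Step 2. A cone condition.** Let $E_r=\{x\in E:\tau(x,r)\ge r^{a+\varepsilon}\}$, with $r$ small. For $x\in E_r$, choose $\hat x\in\overline B_r(x)$ with $T(\hat x)\le T(x)-r^{a+\varepsilon}$.

Let $g$ be a supergradient at $\hat x$ of the concave approximation in $B_{4r}(x)$ given by Lemma 6.2. Use this approximation at distances up to $2r$ from $\hat x$, and (6.8) at larger distances. We obtain, for $x'$ in a fixed neighborhood of $x$,

$$
T(x')\le T(\hat x)+g\cdot(x'-\hat x)+C(r+|x'-x|)^b.
$$

Taking $x'=x$ gives $|g|\ge r^{a+\varepsilon-1}/2$. For $x'\in E$, (6.11) gives

$$
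g\cdot(x'-\hat x)\ge-C(r+|x'-x|)^b.
$$

Put $e_x=g/|g|$ and $\rho=cr^\mu$, with $c$ small. Then

$$
e_x\cdot(x'-x)\ge-2r-\tfrac14|x'-x|\qquad\text{for }x'\in E,\quad|x'-x|\le\rho. \tag{6.12}
$$

**Step 3. Covering.** Split $E_r$ into at most $C\rho^{-2}$ classes, each of diameter at most $\rho$, such that the vectors $e_x$ of a class lie within $1/4$ of a common unit vector $e$. Applying (6.12) in both directions, two points of the same class satisfy

$$
|e\cdot(x'-x)|\le2r+\tfrac12|x'-x|.
$$

Their distance is therefore at most $4r$ plus twice the distance of their projections on $e^\perp$. So each class is covered by $C\rho/r$ sets of diameter $Cr$, and $E_r$ is covered by $Cr^{-1-\mu}$ such sets.

By (6.11), the outer measure of $T(E_r)$ is at most $Cr^{b-1-\mu}$. This is summable over dyadic $r$. Every point of $E$ lies in infinitely many of the sets $E_r$, so the Borel–Cantelli lemma gives $|T(E)|=0$. ∎

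## Appendix A. The linearized equation at a planar front

Estimates of the following type go back to [DH, K]. We include a proof for completeness. Let $\nu>0$ and $\mathcal L_\nu=\partial_t-x_d\Delta-\nu\partial_d$. For $Q\subset\mathbb R^{d+1}$, write $Q^+=Q\cap\{x_d\ge0\}$.

**Lemma A.1.** *There is $k=k(d,\nu)$ such that, for bounded open sets $Q'\Subset Q$ and functions $U$ smooth up to $\{x_d=0\}$,*

$$
\|U\|_{C^2(Q'^+)}\le C\big(\|U\|_{L^\infty(Q^+)}+\|\mathcal L_\nu U\|_{C^k(Q^+)}\big).
$$

*Proof.* Let $\|\cdot\|_\nu$ be the $L^2$ norm with weight $x_d^{\nu-1}$, and put

$$
\mathcal AU=x_d\Delta U+\nu\partial_dU=x_d^{1-\nu}\nabla\cdot(x_d^\nu\nabla U).
$$

If $U$ has compact support, possibly meeting $\{x_d=0\}$, integration by parts gives

$$
\|\mathcal L_\nu U\|_\nu^2=\|\partial_tU\|_\nu^2+\|\mathcal AU\|_\nu^2,\qquad\iint x_d^{\nu-1}\mathcal AU\,\partial_dU=\frac\nu2\|\nabla U\|_\nu^2.
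$$

Thus $\|\nabla_{x,t}U\|_\nu\le C\|\mathcal L_\nu U\|_\nu$.

For general $U$, insert a cutoff. The commutator involves only $U$ and $x_d\nabla U$. The latter is controlled by testing the equation with $x_d^{\nu-1}U$ times the square of a larger cutoff. We obtain

$$
\|\nabla_{x,t}U\|_{\nu,Q'^+}\le C\big(\|U\|_{\nu,Q^+}+\|\mathcal L_\nu U\|_{\nu,Q^+}\big).
$$

Time derivatives and tangential derivatives commute with $\mathcal L_\nu$. With $\Delta'$ the tangential Laplacian, normal derivatives satisfy

$$
\mathcal L_{\nu+j}\partial_d^jU=\partial_d^j\mathcal L_\nu U+j\Delta'\partial_d^{j-1}U.
$$

By induction on $j$, on nested domains, we control all time and tangential derivatives of $\partial_d^{j+1}U$ in $\|\cdot\|_{\nu+j}$.

Each application of Hardy's inequality removes one normal derivative and lowers the exponent of the weight by two, as long as the new exponent exceeds $-1$. Taking $j$ large, we therefore control any prescribed unweighted Sobolev norm. The Sobolev embedding completes the proof. ∎
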